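\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Fractional Laplacians in bent waveguides]{On fractional Laplacians in bent waveguides: existence and accumulation of geometrically induced eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the restricted fractional Laplacian $(-\Delta)^\alpha$, $0<\alpha<1$, in tubes of constant radius about unbounded curves in $\R^n$. We prove that every bend produces spectrum below the threshold of the straight tube, provided only that the tube does not overlap itself. The same holds for the pseudo-relativistic kinetic energy and for all unbounded nonlocal complete Bernstein functions of the Laplacian. If the tube has diverging straight ends, this spectrum is discrete. For $(-\Delta)^\alpha$ it is then finite when $n\geq3$ or $\alpha\geq\frac12$. For $n=2$ and $\alpha<\frac12$ we find a critical angle between the ends: above it there are finitely many eigenvalues, and below it there are infinitely many, which obey an explicit logarithmic law.
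\end{abstract}

\maketitle

\section{Introduction}

A quantum particle confined to a tube of constant width is trapped by any bend of the tube. This was discovered by Exner and \v{S}eba \cite{ES89} for thin planar strips. Goldstone and Jaffe \cite{GJ92} showed that the width plays no role, and the result now holds in all dimensions \cite{CDFK05,DE95}; see also the monograph \cite{EK15}. The proofs straighten the tube and read off the effect of the curvature from a differential expression, so they rely on the locality of the Laplacian.

Our aim is to decide whether the theorem survives for nonlocal kinetic energies such as
\begin{equation}\label{examples}
(-\Delta)^\alpha,\quad 0<\alpha<1,\qquad\text{or}\qquad \sqrt{-c^2\Delta+\mathsf m^2c^4}-\mathsf mc^2,
\end{equation}
with the wave function required to vanish outside the tube. These operators generate killed stable and relativistic stable processes, and the second one describes a spinless relativistic particle. Any two parts of the tube now interact across its complement.

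For $(-\Delta)^\alpha$, Bakharev and Nazarov \cite{BN23} found the essential spectrum in domains with cylindrical outlets. Bakharev and Matveenko proved that V-shaped waveguides have eigenvalues for every angle \cite{BM1}. They then turned to smoothly bent planar strips \cite{BM2}, where they obtained eigenvalues by means of the Caffarelli--Silvestre extension \cite{CS07}, but only under additional conditions on the curvature. To our knowledge this is the best result so far, and it has remained open whether every bend binds. We show that it does, for every $\alpha$, in every dimension, and for every curve about which the tube does not overlap itself. We also count the eigenvalues and find an effect caused by the nonlocality: for $\alpha<\frac12$, a planar strip that is straight outside a bounded set can have infinitely many.

We start from an idea of Behrndt, Exner, Holzmann, and Tu\v{s}ek \cite{BEHT}. To study Dirac operators with $\delta$-shell interactions on a curve with straight ends, they compare a nonlocal operator on the curve with the one on the straight line. The kernel of the difference vanishes when both of its arguments lie on the same end, and this makes the difference compact. The same principle gives the essential spectrum in our problem. The kernels in \cite{BEHT} decay exponentially, whereas that of $(-\Delta)^\alpha$ decays like a power. In the energy norm at the threshold, the part of the difference that couples the two ends can therefore fail to be compact. Its leading term is homogeneous, and it can be analysed in the manner of the Efimov effect \cite{S93}.

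To obtain an eigenvalue we also need the comparison with the straight tube to have a sign. We write the nonlocal energy as a superposition of local minimization problems in $\R^n$, and we transplant the minimizers for the straight tube as functions of the distance to the curve. Trial functions that follow the distance up to the cut locus were used for soft waveguides in \cite{KKK21}. In our case the energy gained is a positive integral of the defect in the inequality of Hotelling and Naiman \cite{H39,N86} for the volume of tubes.

Section~\ref{sec_main} contains the statements and Section~\ref{sec_prelim} the tools. The essential spectrum and the existence of bound states are treated in Section~\ref{sec_existence}, and their number in Section~\ref{sec_number}. A counting lemma is deferred to Appendix~\ref{appendix}.

\subsection*{Notations}
Throughout, $n\geq2$, $m=n-1$, and $a>0$ is the radius of the tube. We put $B=\{t\in\R^m:|t|<a\}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\omega_k$ is the volume of the unit ball in $\R^k$. A radial function is identified with its profile, and a prime denotes the radial derivative. The Fourier transform is unitary. The letters $c,C$ stand for positive constants that may change from line to line.

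\section{Main results}\label{sec_main}

\subsection{Definition of $H_\Omega$}

We admit the following kinetic energies.

\begin{hypothesis}\label{hyp_phi}
The function $\phi:[0,\infty)\to[0,\infty)$ is unbounded and
\begin{equation*}
\phi(\lambda)=b\lambda+\int_{(0,\infty)}\frac{\lambda}{\lambda+\mu}\,\nu(d\mu),
\end{equation*}
where $b\geq0$ and $\nu\neq0$ is a positive measure with $\int(1+\mu)^{-1}\nu(d\mu)<\infty$.
\end{hypothesis}

These are the unbounded nonlinear complete Bernstein functions that vanish at zero \cite{SSV}. They include the symbols in \eqref{examples}, as well as $\lambda+\lambda^\alpha$ and $\log(1+\lambda)$. Hypothesis~\ref{hyp_phi} is assumed from now on. On $L^2(\R^k)$, for any $k$, we set
\begin{equation*}
\E[u]=\int_{\R^k}\phi(|\xi|^2)|\widehat u(\xi)|^2d\xi,\qquad \|u\|_\E^2=\E[u]+\|u\|^2 .
\end{equation*}
For an open set $\Omega\subset\R^k$ let $\mathcal D(\Omega)$ consist of all $u$ with $\|u\|_\E<\infty$ that vanish almost everywhere outside $\Omega$. The form $\E$ on $\mathcal D(\Omega)$ is closed, and $H_\Omega$ denotes the associated self-adjoint operator in $L^2(\Omega)$. For $\phi(\lambda)=\lambda^\alpha$ this is the restricted fractional Laplacian. The relevant threshold is the lowest eigenvalue of the cross-section,
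\begin{equation*}
\lambda_0=\min\sigma(H_B).
\end{equation*}

\subsection{Essential spectrum of $H_\Omega$}

\begin{hypothesis}\label{hyp_ends}
The open set $\Omega\subset\R^n$ is the union of a bounded set and two half-cylinders
\begin{equation*}
\Pi_\pm=\{o_\pm+s\tau_\pm+t:\ s>0,\ t\perp\tau_\pm,\ |t|<a\},
\end{equation*}
where $o_\pm\in\R^n$ and the unit vectors $\tau_\pm$ form an angle $\theta\in(0,\pi]$.
\end{hypothesis}

\begin{thm}\label{thm_ess}
Under Hypothesis~\ref{hyp_ends} one has $\sigma_{\rm ess}(H_\Omega)=[\lambda_0,\infty)$.
\end{thm}

For $\phi(\lambda)=\lambda^\alpha$ this is due to \cite{BN23}.

\subsection{Geometrically induced bound states}

The next hypothesis says that the tube does not overlap itself. It imposes no decay of the curvature.

\begin{hypothesis}\label{hyp_tube}
The curve $\gamma\in C^2(\R;\R^n)$ satisfies $|\dot\gamma|=1$ and $a|\ddot\gamma|\leq1$, and the map $(s,t)\mapsto\gamma(s)+t$ is injective on $\{(s,t):t\perp\dot\gamma(s),\,|t|<a\}$. We put $\Gamma=\gamma(\R)$ and $\Omega=\{x:\dist(x,\Gamma)<a\}$.
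\end{hypothesis}

\begin{thm}\label{thm_binding}
Assume Hypothesis~\ref{hyp_tube}. If $\Gamma$ is a straight line, then $\sigma(H_\Omega)=[\lambda_0,\infty)$. In every other case
\begin{equation*}
\inf\sigma(H_\Omega)<\lambda_0 .
\end{equation*}
\end{thm}

Thus the straight tube is the only maximizer of the ground state energy among these tubes. Together with Theorem~\ref{thm_ess} this gives the nonlocal version of the Goldstone--Jaffe theorem.

\begin{cor}
Assume Hypothesis~\ref{hyp_tube}, and let $\dot\gamma(s)=\pm\tau_\pm$ for all large $\pm s$, where $\tau_+\neq\tau_-$. Then $\sigma_{\rm disc}(H_\Omega)\neq\emptyset$ if and only if $\Gamma$ is not a straight line. In particular, this holds for both operators in \eqref{examples}, for all $\alpha\in(0,1)$, $\mathsf m\geq0$, and $c>0$.
\end{cor}

\subsection{The number of bound states}

For $0<\alpha<\frac12$, $0<\theta\leq\pi$, and $\xi\in\R$ define, with $\mathrm B$ the Euler beta function,
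\begin{equation}\label{def_FG}
\begin{split}
F_\alpha(\xi)&=\frac{\mathrm B(1+\alpha,1+\alpha)}{\cos\pi\alpha}+\int_\R\frac{1-\cos\xi x}{(2\cosh x-2)^{1+\alpha}}\,dx,\\
G_{\alpha,\theta}(\xi)&=\int_\R\frac{\cos\xi x}{(2\cosh x-2\cos\theta)^{1+\alpha}}\,dx .
\end{split}
\end{equation}
As $\theta$ runs through $(0,\pi]$, the number $G_{\alpha,\theta}(0)$ decreases strictly from $+\infty$ to $\mathrm B(1+\alpha,1+\alpha)$. Hence there is exactly one $\theta_\alpha\in(0,\pi)$ with
\begin{equation*}
\int_\R\frac{dx}{(2\cosh x-2\cos\theta_\alpha)^{1+\alpha}}=\frac{\mathrm B(1+\alpha,1+\alpha)}{\cos\pi\alpha}.
\end{equation*}
It tends to $\pi$ as $\alpha\to0$ and to $0$ as $\alpha\to\frac12$. Let $N(\varepsilon)$ be the number of eigenvalues of $H_\Omega$ below $\lambda_0-\varepsilon$, counted with multiplicity.

\begin{thm}\label{thm_number}
Let $\phi(\lambda)=\lambda^\alpha$ with $0<\alpha<1$, and assume Hypothesis~\ref{hyp_ends}.
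\begin{itemize}
\item[(i)] If $n\geq3$ or $\alpha\geq\frac12$, then $\sigma_{\rm disc}(H_\Omega)$ is finite.
\item[(ii)] If $n=2$ and $\alpha<\frac12$, then $\sigma_{\rm disc}(H_\Omega)$ is finite for $\theta>\theta_\alpha$ and infinite for $\theta<\theta_\alpha$. For every $\theta$,
\begin{equation}\label{efimov}
\lim_{\varepsilon\searrow0}\frac{N(\varepsilon)}{|\log\varepsilon|}=\frac{\big|\{\xi\in\R:F_\alpha(\xi)<|G_{\alpha,\theta}(\xi)|\}\big|}{2\pi(1+2\alpha)} .
\end{equation}
\end{itemize}
\end{thm}

The limit depends neither on the width nor on the shape of the junction. The theorem covers V-shaped waveguides as well as smooth ones. For $\theta=\theta_\alpha$ the limit is zero, and we do not decide whether the discrete spectrum is finite at this one angle.

\section{Preliminaries}\label{sec_prelim}

\subsection{Two representations of the form}

For $u\in L^2(\R^k)$ and $\mu>0$, minimizing pointwise in $\xi$ gives
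\begin{equation*}
K_\mu[u]:=\int\frac{|\xi|^2}{|\xi|^2+\mu}|\widehat u|^2d\xi=\min_{v\in H^1(\R^k)}\Big(\|u-v\|^2+\frac1\mu\|\nabla v\|^2\Big),
\end{equation*}
with minimizer $v=\mu(\mu-\Delta)^{-1}u=k_\mu*u$. This is the quadratic $K$-functional of interpolation theory, and
\begin{equation}\label{rep_K}
\E[u]=b\|\nabla u\|^2+\int K_\mu[u]\,\nu(d\mu).
\end{equation}
Terms with the factor $b$ are omitted if $b=0$. The kernel $k_\mu$ is a positive, radially decreasing probability density with second moment $2k/\mu$. Hence
\begin{equation}\label{rep_J}
\E[u]=b\|\nabla u\|^2+\frac12\iint|u(x)-u(x')|^2J(x-x')\,dx\,dx',
\end{equation}
where $J=\int k_\mu\,\nu(d\mu)$ is positive and radially decreasing, and $\min\{1,|z|^2\}J(z)$ is integrable. For $\phi(\lambda)=\lambda^\alpha$ one has $J(z)=c_{k,\alpha}|z|^{-k-2\alpha}$.

We use some standard consequences. Multiplication by a bounded Lipschitz function is bounded in $\|\cdot\|_\E$, and functions with bounded support are dense in $\mathcal D(\Omega)$. Since $\phi(\lambda)\to\infty$, sets that are bounded in $\|\cdot\|_\E$ are precompact in $L^2_{\rm loc}$. In particular, $H_B$ has discrete spectrum. By \eqref{rep_J}, $\E[|u|]<\E[u]$ for every real $u\in\mathcal D(B)$ that changes sign. So $\lambda_0$ is simple, and its normalized eigenfunction $\chi$ can be taken nonnegative and is radial. For functions on $\R^n$ we write
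\begin{equation*}
Q[u]=\E[u]-\lambda_0\|u\|^2 .
\end{equation*}

\subsection{The energy density of the cross-section}

On $\R^m$ let $f_\mu=k_\mu*\chi$ and $g_\mu=(\chi-f_\mu)^2+\mu^{-1}(f_\mu')^2$. Define the radial functions
\begin{equation*}
\begin{aligned}
g&=b(\chi')^2+\int g_\mu\,\nu(d\mu),&\qquad \mathsf e&=g-\lambda_0\chi^2,\\
P&=b\chi^2+\int f_\mu^2\,\frac{\nu(d\mu)}{\mu},& P_1&=b\chi\chi'+\int f_\mu f_\mu'\,\frac{\nu(d\mu)}{\mu}.
\end{aligned}
\end{equation*}
By the Cauchy--Schwarz inequality, $|P_1|\leq\sqrt{Pg}$.

\begin{lem}\label{lem_cross}
The following statements hold.
\begin{itemize}
\item[(i)] $\int_{\R^m}\mathsf e\,dt=0$ and $\int_{\R^m}(1+|t|)g\,dt<\infty$.
\item[(ii)] For each $r>a$ there is $c_r>0$ such that $\mathsf e\geq c_r$ on $(a,r]$.
\item[(iii)] The number $\epsilon_R:=R^{-1}\int_{|t|<2R}P\,dt$ is finite and tends to zero as $R\to\infty$.
\end{itemize}
\end{lem}

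\begin{proof}
Write $t=(t_1,\tilde t)$ and $S=(\mu-\Delta_{\tilde t})^{1/2}\geq\sqrt\mu$, where $S=\sqrt\mu$ if $m=1$. Then
\begin{equation*}
f_\mu(t_1,\cdot)=\frac\mu2\int_{-a}^aS^{-1}e^{-|t_1-r|S}\chi(r,\cdot)\,dr,
\end{equation*}
so $\|f_\mu(t_1,\cdot)\|^2\leq a\mu/2$. As $\|f_\mu\|\leq1$, we get
\begin{equation}\label{f_local}
\int_{|t|<\rho}f_\mu^2\,dt\leq\min\{1,a\rho\mu\},\qquad\rho>0.
\end{equation}
Thus $\epsilon_R\leq b/R+\int\min\{(R\mu)^{-1},2a\}\,\nu(d\mu)$, and (iii) follows by dominated convergence.

Since $\int g_\mu\,dt=K_\mu[\chi]$, formula \eqref{rep_K} gives $\int g\,dt=\lambda_0$, that is, $\int\mathsf e\,dt=0$. The function $f_\mu$ decays exponentially and solves $-\mu^{-1}\Delta f_\mu+f_\mu=\chi$. Testing this equation with $f_\mu$ and using \eqref{f_local}, we find $\int_{|t|>a}g_\mu\,dt\leq(\chi,f_\mu)\leq a\sqrt\mu$. Testing it with $(|t|-a)_+f_\mu$ gives
\begin{equation*}
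\int(|t|-a)_+\,g_\mu\,dt=-\frac1\mu\int_{|t|>a}f_\mu f_\mu'\,dt\leq\frac1{2\sqrt\mu}\int_{|t|>a}g_\mu\,dt\leq\frac12\min\Big\{a,\frac{K_\mu[\chi]}{\sqrt\mu}\Big\}.
\end{equation*}
The right-hand side is $\nu$-integrable, which proves (i). Finally, $f_\mu\geq k_\mu(r+a)\int\chi\,dt$ on $(a,r]$, and there $\mathsf e\geq\int f_\mu^2\,\nu(d\mu)$. This proves (ii).
\end{proof}

By (i), the following $n$-dimensional integral converges absolutely:
\begin{equation*}
C_0:=\int_{\R^n}\mathsf e(|x|)\,dx .
\end{equation*}

\subsection{Neighbourhoods of arcs}

In this subsection we assume Hypothesis~\ref{hyp_tube}. The pieces of the tube over the intervals $[j,j+1)$, $j\in\mathbb Z$, are disjoint and have volume $\omega_ma^m$. Therefore
\begin{equation}\label{packing}
\text{a ball of radius $\rho$ meets at most $C(1+\rho)^n$ of the arcs $\gamma([j,j+1])$.}
\end{equation}
In particular, $|\gamma(s)|\to\infty$ as $|s|\to\infty$. For a compact interval $I=[s_-,s_+]$ let $d_I=\dist(\cdot,\gamma(I))$, and define the volume defect
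\begin{equation*}
D_I(r)=\omega_nr^n+\omega_mr^m|I|-|\{d_I<r\}|,\qquad r\geq0 .
\end{equation*}
Level sets of $d_I$ are null sets, so $D_I$ is continuous. The inequality $D_I\geq0$ is the Euclidean form of Naiman's inequality \cite{N86}. We need finer information, which we obtain by a first passage argument in the spirit of \cite{JS89}.

\begin{lem}\label{lem_defect}
The following statements hold.
\begin{itemize}
\item[(i)] $D_I(r)$ is nondecreasing in $r$ and in $I$, and it vanishes for $r\leq a$.
\item[(ii)] If $\Gamma$ is not a straight line, then $D_I(r)>0$ for some $I$ and $r$.
\item[(iii)] Suppose that $\sup_ID_I(r)<\infty$ for every $r$. Then there are intervals $I_j=[s_j^-,s_j^+]\supset[-j,j]$ with $|\gamma(s_j^+)-\gamma(s_j^-)|\to\infty$ such that, for each sign, $d_{I_j}(\gamma(s_j^\pm)+\cdot)$ converges pointwise to the distance from a ray with endpoint $0$. The gradients converge almost everywhere.
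\end{itemize}
\end{lem}

\begin{proof}
(i) For $s>s_-$ let $\Sigma_{s_-}(s,r)$ be the set of all $\zeta\in\mathbb S^{n-1}$ such that
\begin{equation}\label{free}
2r\,\zeta\cdot z<|z|^2\quad\text{for all }z=\gamma(s')-\gamma(s),\ s_-\leq s'<s .
\end{equation}
Equivalently, $s$ is the first parameter in $I$ at which $\gamma$ comes within distance $r$ of $\gamma(s)+r\zeta$. This forces $\zeta\cdot\dot\gamma(s)\geq0$. Up to null sets, $(s,\zeta)\mapsto\gamma(s)+r\zeta$ maps the set of these pairs bijectively onto $\{d_I<r\}\setminus\{|x-\gamma(s_-)|\leq r\}$. Its Jacobian is $r^m\zeta\cdot\dot\gamma(s)$. The integral of $(\zeta\cdot\dot\gamma(s))_+$ over $\mathbb S^{n-1}$ is $\omega_m$, so the area formula gives
\begin{equation}\label{defect_formula}
D_I(r)=r^m\int_I\delta_{s_-}(s,r)\,ds,\qquad\delta_{s_-}(s,r):=\int_{\mathbb S^{n-1}\setminus\Sigma_{s_-}(s,r)}(\zeta\cdot\dot\gamma(s))_+\,d\zeta .
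\end{equation}
By \eqref{free}, the set $\Sigma_{s_-}(s,r)$ shrinks when $r$ increases or $s_-$ decreases. This proves the monotonicity.

For any $x$ and $\rho\leq a$, each component of $\{s:|x-\gamma(s)|<\rho\}$ is bounded and so contains a point with $x-\gamma(s)\perp\dot\gamma(s)$. By Hypothesis~\ref{hyp_tube} there is at most one component. Now let $r<a$, $\zeta\cdot\dot\gamma(s)>0$, and $x=\gamma(s)+r\zeta$. Then $|x-\gamma(s')|>r$ for $s'$ slightly smaller than $s$. The same must hold for all $s'<s$, since otherwise a sublevel set with $\rho$ slightly larger than $r$ would be disconnected. Hence $\delta_{s_-}(s,r)=0$.

(ii) There are $s_-<s$ such that $\gamma(s)-\gamma(s_-)$ is not parallel to $\dot\gamma(s)$. Choose $\zeta$ with $\zeta\cdot\dot\gamma(s)>0$ and $\zeta\cdot(\gamma(s_-)-\gamma(s))>0$. For large $r$, condition \eqref{free} fails in a neighbourhood of $(s,\zeta)$. Now apply \eqref{defect_formula}.

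(iii) Define $\delta_{-\infty}$ by admitting all $s'<s$ in \eqref{free}. By monotone convergence, $\delta_{-\infty}(\cdot,r)\in L^1(\R)$ for every $r$. So we can choose $s_j^+\geq j$ with $\delta_{-\infty}(s_j^+,j)<1/j$, and then $\delta_{-\infty}(s_j^+,r)\to0$ for every $r$. The defect does not depend on the orientation of $\gamma$. We may therefore choose $s_j^-\leq-j$ in the same way for the reversed curve, and so far out that $|\gamma(s_j^+)-\gamma(s_j^-)|\geq j$. After passing to a subsequence, both sequences $\dot\gamma(s_j^\pm)$ converge. We treat the upper sign and call the limit $\tau$.

Let $X_j=\gamma(I_j)-\gamma(s_j^+)$, and let $z$ be an accumulation point of a sequence $z_j\in X_j$. Suppose that $z$ is not on the ray $X=\{-\rho\tau:\rho\geq0\}$. Then there are $\zeta$ and $r$ with $\zeta\cdot\tau>0$ and $2r\zeta\cdot z>|z|^2$. These conditions are open, so $\delta_{-\infty}(s_j^+,r)\not\to0$, a contradiction. Conversely, fix $\rho\geq0$. For large $j$ the connected set $X_j\ni0$ contains a point of norm $\rho$, and by the previous step these points converge to $-\rho\tau$. It follows that the points of $X_j$ nearest to a given $x$ converge to the unique point of $X$ nearest to $x$. Off the set, the gradient of a distance function is the unit vector pointing away from the nearest point, wherever it exists. Both claims follow.
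\end{proof}

By the definition of $D_I$ and by (i),
\begin{equation}\label{coarea}
\int_{\R^n}h(d_I)\,dx=\int_{\R^n}h(|x|)\,dx+|I|\int_{\R^m}h(|t|)\,dt-\int_{(a,\infty)}h\,dD_I
\end{equation}
whenever $(1+|t|)h(|t|)\in L^1(\R^m)$, and $dD_I$ is a positive measure. For $h\geq0$ we may drop the last term to get an upper bound. Approximation by smooth radial functions then shows that $f_\mu(d_I)\in H^1(\R^n)$, with gradient $f_\mu'(d_I)\nabla d_I$. If $b>0$, the same holds for $\chi(d_I)$.

\subsection{Comparison with straight tubes}\label{sec_ims}

In this subsection we assume Hypothesis~\ref{hyp_ends}. Move the points $o_\pm$ outwards so that $\Pi_+$ and $\Pi_-$ are disjoint and $\Pi_\pm\cap\{s\geq1\}$ has positive distance from $\Omega\setminus\Pi_\pm$. Choose real bounded Lipschitz functions with $\eta_0^2+\eta_+^2+\eta_-^2=1$ on $\Omega$, such that $\eta_\pm=1$ on $\Pi_\pm\cap\{s\geq2\}$ and $\eta_\pm=0$ on the part of $\Omega$ outside $\Pi_\pm\cap\{s>1\}$. For $u\in\mathcal D(\Omega)$ put $u_i=\eta_iu$. Expanding \eqref{rep_J} gives the localization formula, cf.~\cite{LY88},
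\begin{equation}\label{ims}
Q[u]=Q[u_+]+Q[u_-]+Q[u_0]-b\sum_i\|u\nabla\eta_i\|^2-(Lu,u),
\end{equation}
where $L$ is the operator in $L^2(\Omega)$ with kernel
\begin{equation*}
L(x,x')=\frac12\sum_i\big(\eta_i(x)-\eta_i(x')\big)^2J(x-x').
\end{equation*}
The first two terms in \eqref{ims} are energies in straight tubes. The next lemma is the counterpart of the compactness statement in \cite{BEHT}.

\begin{lem}\label{lem_compact}
The operator $L$ is compact.
\end{lem}

\begin{proof}
We have $0\leq L(x,x')\leq C\min\{1,|x-x'|^2\}J(x-x')$. By Young's inequality, $L$ is the norm limit as $\delta\to0$ of the operators whose kernels are cut off to $\delta<|x-x'|<1/\delta$. These kernels are bounded. They also have bounded support, because the ends diverge and $L(x,x')=0$ when $x$ and $x'$ lie in the same set $\Pi_\pm\cap\{s\geq2\}$. So they are Hilbert--Schmidt kernels.
\end{proof}

\section{Proof of Theorems~\ref{thm_ess} and~\ref{thm_binding}}\label{sec_existence}

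\subsection{The straight tube and the essential spectrum}

Let $Z=\R\times B$. The Fourier transform along the axis decomposes $H_Z$ into the operators with forms $\int\phi(k^2+|\xi|^2)|\widehat v|^2d\xi$ on $\mathcal D(B)$, $k\in\R$. Their lowest eigenvalue equals $\lambda_0$ at $k=0$ and is at least $\max\{\lambda_0,\phi(k^2)\}$. It is continuous in $k$, since $\phi$ is uniformly continuous. Hence
\begin{equation}\label{straight}
\sigma(H_Z)=[\lambda_0,\infty).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_ess}]
Let $(u^j)$ be a normalized singular sequence for $\lambda\in\sigma_{\rm ess}(H_\Omega)$. It is bounded in $\|\cdot\|_\E$, so it tends to zero in $L^2_{\rm loc}$. Then \eqref{ims}, \eqref{straight}, and Lemma~\ref{lem_compact} give $\lambda-\lambda_0=\lim Q[u^j]\geq0$.

Conversely, let $\lambda\geq\lambda_0$ and $\delta>0$, and take for $Z$ the cylinder that contains $\Pi_+$. By \eqref{straight} there is a normalized $u\in\mathcal D(Z)$ with bounded support such that $|\E[u,v]-\lambda(u,v)|\leq\delta\|v\|_\E$ for all $v\in\mathcal D(Z)$. Translate $u$ into $\Pi_+$ until its support has distance at least $\ell$ from $\Omega\cap\{\eta_+\neq1\}$. Splitting $v\in\mathcal D(\Omega)$ as $\eta_+v+(1-\eta_+)v$, we obtain
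\begin{equation*}
|\E[u,v]-\lambda(u,v)|\leq\Big(C\delta+\int_{|z|\geq\ell}J\,dz\Big)\|v\|_\E .
\end{equation*}
The factor in parentheses can be made arbitrarily small. If $\lambda$ were in the resolvent set, the choice $v=(H_\Omega-\lambda)^{-1}u$ would give a contradiction. So $[\lambda_0,\infty)$ lies in the spectrum, and hence in the essential spectrum.
\end{proof}

\subsection{The trial functions}

Assume Hypothesis~\ref{hyp_tube}. Let $\Psi$ be a real Lipschitz function that equals one outside a bounded set. The function $u=\Psi\chi(d_I)$ vanishes outside $\Omega$. We bound $K_\mu[u]$ by inserting $v=\Psi f_\mu(d_I)$ and integrate over $\mu$. Since $|\nabla d_I|=1$ almost everywhere, \eqref{rep_K} yields
\begin{equation}\label{trial}
Q[\Psi\chi(d_I)]\leq\int_{\R^n}\Big(\Psi^2\mathsf e(d_I)+P_1(d_I)\nabla(\Psi^2)\cdot\nabla d_I+P(d_I)|\nabla\Psi|^2\Big)dx .
\end{equation}
All terms are integrable by Lemma~\ref{lem_cross} and \eqref{coarea}, so $u\in\mathcal D(\Omega)$. The same two results give
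\begin{equation}\label{gain}
\int_{\R^n}\mathsf e(d_I)\,dx=C_0-\int_{(a,\infty)}\mathsf e\,dD_I\leq C_0-c_rD_I(r),\qquad r>a .
\end{equation}

The constant $C_0$ comes from the two half-balls at the endpoints of the arc. We remove it with the cut-off $\psi_R(x)=\min\{1,(|x|/R-1)_+\}$. For a distance function $d$ put
\begin{equation*}
\Lambda_R(d)=\int_{|x|<2R}\Big((\psi_R^2-1)\mathsf e(d)+P_1(d)\nabla(\psi_R^2)\cdot\nabla d+P(d)|\nabla\psi_R|^2\Big)dx .
\end{equation*}

\begin{lem}\label{lem_cap}
Let $I_j$ be as in Lemma~\ref{lem_defect}~(iii) and $d_j^\pm=d_{I_j}(\gamma(s_j^\pm)+\cdot)$. Then
\begin{equation*}
\lim_{R\to\infty}\lim_{j\to\infty}\Lambda_R(d_j^\pm)=-\frac{C_0}2 .
\end{equation*}
\end{lem}

\begin{proof}
\textit{Step 1.} Fix $R$ and let $d$ be the distance from the limiting ray. If $|x|<2R$, then $d_j^\pm(x)<2R$, and this distance is attained on one of the arcs $\gamma(I_j\cap[i,i+1])$, $i\in\mathbb Z$, that meet the ball of radius $4R$ about $\gamma(s_j^\pm)$. Applying \eqref{coarea} to each of these arcs and using \eqref{packing}, we get
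\begin{equation}\label{uniform}
\int_{|x|<2R}|h(d_j^\pm)|\,dx\leq C_R\int_{|t|<2R}|h(|t|)|\,dt,
\end{equation}
with $C_R$ independent of $j$ and $h$. Such a bound also holds for $d$. If $\mathsf e$, $P_1$, and $P$ are replaced by continuous functions, then $\Lambda_R(d_j^\pm)\to\Lambda_R(d)$ by dominated convergence. The three functions belong to $L^1_{\rm loc}(\R^m)$, so \eqref{uniform} extends the convergence to them.

\textit{Step 2.} Choose coordinates $x=(s,t)\in\R\times\R^m$ in which the ray is $\{s\leq0,\,t=0\}$. On the half-space $s>0$ we have $d=|x|$. There the first term of $\Lambda_R(d)$ tends to $-C_0/2$ by dominated convergence. Since $|\nabla\psi_R|\leq1/R$ and $\int_{|x|<2R}P(|x|)\,dx\leq CR^2\epsilon_R$, the third term is $O(\epsilon_R)$. The second is $O(\sqrt{\epsilon_R})$, because $|P_1|\leq\sqrt{Pg}$ and $g(|x|)$ is integrable on $\R^n$.

On the half-space $s<0$ we have $d=|t|$, and the third term is at most $2\epsilon_R$. Moreover, $|\nabla(\psi_R^2)\cdot\nabla d|\leq2|t|/R^2$, so the modulus of the second term is at most
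\begin{equation*}
\frac4R\int_{|t|<2R}|t|\sqrt{Pg}\,dt\leq4\sqrt{2\epsilon_R}\,\Big(\int_{\R^m}|t|g\,dt\Big)^{1/2}.
\end{equation*}
For the first term put $w_R(t)=\int_{-\infty}^0(\psi_R(s,t)^2-1)\,ds$. The values $\psi_R(s,t)$ and $\psi_R(s,0)$ differ only if $|s|<2R$ and $|x|>R$, and then $|x|-|s|\leq\min\{|t|,|t|^2/R\}$. Hence
\begin{equation*}
|w_R(t)-w_R(0)|\leq4\min\{|t|,|t|^2/R\}.
\end{equation*}
By Lemma~\ref{lem_cross}~(i), the first term equals $\int\mathsf e\,(w_R-w_R(0))\,dt$ and tends to zero by dominated convergence. As $\epsilon_R\to0$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_binding}]
The straight case is \eqref{straight}, so let $\Gamma$ not be a line. If $\sup_ID_I(r)=\infty$ for some $r$, then \eqref{trial} with $\Psi=1$ and \eqref{gain} give $Q[\chi(d_I)]<0$ for a suitable $I$.

Otherwise take the intervals $I_j$ from Lemma~\ref{lem_defect}~(iii). By parts (i) and (ii) of that lemma there are $r>a$ and $D>0$ with $D_{I_j}(r)\geq D$ for large $j$. Let
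\begin{equation*}
\Psi(x)=\psi_R(x-\gamma(s_j^+))\,\psi_R(x-\gamma(s_j^-)).
\end{equation*}
For fixed $R$ and large $j$, the balls of radius $2R$ about the two endpoints are disjoint. Then \eqref{trial} and \eqref{gain} imply
\begin{equation*}
Q[\Psi\chi(d_{I_j})]\leq C_0-c_rD+\Lambda_R(d_j^+)+\Lambda_R(d_j^-).
\end{equation*}
By Lemma~\ref{lem_cap}, the right-hand side tends to $-c_rD<0$ when first $j\to\infty$ and then $R\to\infty$. In both cases $Q$ takes a negative value on $\mathcal D(\Omega)$.
\end{proof}

\section{Proof of Theorem~\ref{thm_number}}\label{sec_number}

Let $\phi(\lambda)=\lambda^\alpha$, and keep the notation of Subsection~\ref{sec_ims}. We put
\begin{equation*}
\beta=n-1+2\alpha,\qquad\beta_*=\min\{\beta,2\},\qquad M=c_{n,\alpha}\Big(\int_B\chi\,dt\Big)^2 .
\end{equation*}
Part (i) of the theorem is the case $\beta\geq2$, and part (ii) is the case $\beta<2$.

\subsection{The one-dimensional model}

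For functions on $(0,\infty)$, extended by zero, define
\begin{equation*}
T[y]=C_*\int_\R|k|^{\beta_*}|\widehat y|^2dk,\qquad W[y_+,y_-]=\int_0^\infty\!\!\int_0^\infty\frac{y_+(s)\overline{y_-(s')}}{\rho(s,s')^{1+\beta}}\,ds\,ds'.
\end{equation*}
Here $\rho(s,s')=|s\tau_+-s'\tau_-|\geq(s+s')\sin\frac\theta2$. The constant is $C_*=\int_\R(1-\cos s)|s|^{-1-\beta}ds$ if $\beta<2$, and $C_*=1$ otherwise. The substitution $y(e^x)=e^{(\beta-1)x/2}Y(x)$ gives
\begin{equation}\label{mellin}
\begin{gathered}
\int_0^\infty\frac{|y|^2}{s^\beta}\,ds=\|Y\|^2,\qquad\|y\|^2=\int_\R e^{\beta x}|Y|^2dx,\\
W[y_+,y_-]=\iint\frac{Y_+(x)\overline{Y_-(x')}}{(2\cosh(x-x')-2\cos\theta)^{(1+\beta)/2}}\,dx\,dx' .
\end{gathered}
\end{equation}
In particular, $|W[y_+,y_-]|\leq C\|Y_+\|\|Y_-\|$.

Let $\beta=1+2\alpha<2$, and abbreviate the functions in \eqref{def_FG} by $F$ and $G$. Then
\begin{equation}\label{symbols}
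T[y]=\int_\R F|\widehat Y|^2d\xi,\qquad W[y_+,y_-]=\int_\R G\,\widehat Y_+\overline{\widehat Y_-}\,d\xi .
\end{equation}
The second identity follows from \eqref{mellin}. For the first, let $y\in C_0^\infty(0,\infty)$ and write $T[y]=\frac12\iint_{\R^2}|y(s)-y(s')|^2|s-s'|^{-1-\beta}ds\,ds'$. For $s,s'>0$ use
\begin{equation*}
|pY-p'Y'|^2=pp'|Y-Y'|^2+(p-p')(p|Y|^2-p'|Y'|^2)
\end{equation*}
with $p=s^\alpha$, $p'=(s')^\alpha$, $Y=Y(\log s)$, and $Y'=Y(\log s')$. The first summand produces the integral in the definition of $F$. The second summand, together with the region where $s$ or $s'$ is negative, produces $\|Y\|^2$ times
\begin{equation*}
\frac1\beta+\mathrm{p.v.}\!\int_0^\infty\frac{1-r^{(\beta-1)/2}}{|1-r|^{1+\beta}}\,dr=\frac{\mathrm B(\frac{1+\beta}2,1-\frac\beta2)}{\beta\,2^\beta}=\frac{\mathrm B(1+\alpha,1+\alpha)}{\cos\pi\alpha}.
\end{equation*}
This ground state representation and the first equality are due to Bogdan and Dyda \cite{BD11}. The second equality follows from the duplication and reflection formulas. By density, \eqref{symbols} holds on $H_0^1(1,\infty)$.

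For every value of $\beta$ we now have
\begin{equation}\label{hardy}
\int_1^\infty s^{-\beta_*}|y|^2ds\leq C\,T[y],\qquad y\in H_0^1(1,\infty).
\end{equation}
For $\beta<2$ this follows from $F\geq F(0)>0$, and for $\beta\geq2$ it is Hardy's inequality.

\subsection{Reduction of a straight end}

Let $S_k$ be the form on $L^2(\R^m)$ with symbol $(k^2+|\xi|^2)^\alpha-|\xi|^{2\alpha}$. It increases with $|k|$, and $0\leq S_k\leq|k|^{2\alpha}$. In the straight tube,
\begin{equation}\label{product}
Q[y\otimes\chi]=\int_\R S_k[\chi]\,|\widehat y(k)|^2dk .
\end{equation}
By \eqref{rep_J},
\begin{equation*}
S_k[\chi]=\int_\R(1-\cos ks)\,J_1(s)\,ds,\qquad J_1(s)=\iint\chi(t)\chi(t')J(s,t-t')\,dt\,dt'.
\end{equation*}
We have $0<J_1(s)\leq M|s|^{-1-\beta}$, and $|s|^{1+\beta}J_1(s)\to M$ as $|s|\to\infty$. Consequently the limit
\begin{equation*}
A_*=\lim_{k\to0}\frac{S_k[\chi]}{C_*|k|^{\beta_*}}
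\end{equation*}
equals $M$ for $\beta<2$, is infinite for $\beta=2$, and is positive for $\beta>2$. Furthermore,
\begin{equation}\label{upper_end}
Q[y\otimes\chi]\leq M\,T[y]\qquad\text{if }\beta<2 .
\end{equation}

\begin{lem}\label{lem_end}
Let $0<A<A_*$. Every $u\in\mathcal D((1,\infty)\times B)$ has a decomposition $u=y\otimes\chi+z$, linear in $u$, with $y\in H_0^1(1,\infty)$, $\|y\|\leq\|u\|$, and
\begin{equation*}
Q[u]\geq A\,T[y]+c\|z\|^2,
\end{equation*}
where $c>0$ does not depend on $u$.
\end{lem}

\begin{proof}
Write $u=w\otimes\chi+u^\perp$ with $u^\perp(s,\cdot)\perp\chi$, and let $\delta_0>0$ be the gap between the two lowest eigenvalues of $H_B$. Choose $A'>A$ and $\delta\in(0,1)$ with $A'<(1-\delta)A_*$. Then choose $\kappa>0$ so small that $\kappa^{2\alpha}\leq\delta\delta_0/2$ and $(1-\delta)S_k[\chi]\geq A'C_*|k|^{\beta_*}$ for $|k|\leq\kappa$. Put $\bar k=\min\{|k|,\kappa\}$. With hats denoting the Fourier transform in $s$,
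\begin{equation*}
S_k[\widehat u(k)]\geq S_{\bar k}[\widehat u(k)]\geq(1-\delta)S_{\bar k}[\chi]\,|\widehat w(k)|^2-\delta^{-1}\kappa^{2\alpha}\|\widehat{u^\perp}(k)\|^2 .
\end{equation*}
Therefore
\begin{equation*}
Q[u]\geq\delta_0\|u^\perp\|^2+\int_\R S_k[\widehat u(k)]\,dk\geq\frac{\delta_0}2\|u^\perp\|^2+A'C_*\int_\R\bar k^{\beta_*}|\widehat w|^2dk .
\end{equation*}
Let $y(s)=\kappa\int_{-\infty}^se^{-\kappa(s-s')}w(s')\,ds'$. Then $y\in H_0^1(1,\infty)$ and $\widehat y=\kappa(\kappa+ik)^{-1}\widehat w$, so $\|y\|\leq\|u\|$. Since $\beta_*\leq2$, both $|k|^{\beta_*}|\widehat y|^2$ and $\kappa^{\beta_*}|\widehat w-\widehat y|^2$ are at most $\bar k^{\beta_*}|\widehat w|^2$. The last term above is thus at least $A\,T[y]+(A'-A)C_*\kappa^{\beta_*}\|w-y\|^2$. Take $z=(w-y)\otimes\chi+u^\perp$.
\end{proof}

\subsection{Compactness at the threshold}

For $u\in\mathcal D(\Omega)$ decompose $u_\pm=y_\pm\otimes\chi+z_\pm$ as in Lemma~\ref{lem_end}, and put
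\begin{equation*}
\|u\|_*^2=T[y_+]+T[y_-]+\|z_+\|^2+\|z_-\|^2+\|u_0\|_\E^2 .
\end{equation*}
We call a Hermitian form on $\mathcal D(\Omega)$ \emph{negligible} if it is given by a compact operator in the completion with respect to $\|\cdot\|_*$. For every $\delta>0$, the modulus of such a form is at most $\delta\|u\|_*^2$ on a subspace of finite codimension.

\begin{lem}\label{lem_negligible}
The form $(Lu,u)-2M\re W[y_+,y_-]$ is negligible. If $\beta>2$, then $\re W[y_+,y_-]$ is negligible as well.
\end{lem}

\begin{proof}
By \eqref{hardy}, $\|\langle x\rangle^{-\beta_*/2}u\|\leq C\|u\|_*$. Let $s,s'$ denote the axial coordinates of $x,x'$ on the ends, and let $L_1$ have the kernel
\begin{equation*}
L_1(x,x')=L(x,x')-c_{n,\alpha}\frac{\eta_+(x)\eta_-(x')+\eta_-(x)\eta_+(x')}{\rho(s,s')^{1+\beta}} .
\end{equation*}
Let $\Omega_\ell$ be the bounded set that remains when the parts $s\geq\ell$ of both ends are removed from $\Omega$. On $\Omega_3\times\Omega_3$ the kernel $L_1$ defines a compact operator, by Lemma~\ref{lem_compact}. If $x\notin\Omega_3$ and $x'\in\Omega_2$, then $|L_1(x,x')|\leq C\langle x\rangle^{-1-\beta}$, and likewise with $x,x'$ exchanged. If $x,x'\notin\Omega_2$ lie on the same end, then $L_1(x,x')=0$. If they lie on different ends, then $L(x,x')=J(x-x')$ and $|x-x'|=\rho(s,s')+O(1)$, so
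\begin{equation}\label{kernel_error}
|L_1(x,x')|=\big|J(x-x')-c_{n,\alpha}\rho(s,s')^{-1-\beta}\big|\leq C(s+s')^{-2-\beta}.
\end{equation}
These bounds remain square integrable after multiplication by $\langle x\rangle^{\beta_*/2}\langle x'\rangle^{\beta_*/2}$. Hence $(L_1u,u)$ is negligible.

Next, $((L-L_1)u,u)=2c_{n,\alpha}\re W[v_+,v_-]$, where
\begin{equation*}
v_\pm=\int_Bu_\pm\,dt=y_\pm\int_B\chi\,dt+\int_Bz_\pm\,dt .
\end{equation*}
The term that contains both $y_+$ and $y_-$ is $2M\re W[y_+,y_-]$. The other terms are negligible by \eqref{hardy}, because $s^{\beta_*/2}\rho^{-1-\beta}$ is square integrable on $(1,\infty)^2$. For $\beta>2$ the function $ss'\rho^{-1-\beta}$ is square integrable there too, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_number}]
\textit{Step 1: Finiteness.} We have $Q[u_0]=\|u_0\|_\E^2-(\lambda_0+1)\|u_0\|^2$, and $\|u_0\|^2$ is negligible since $u_0$ vanishes outside $\Omega_2$. By \eqref{ims} and Lemmas~\ref{lem_end} and~\ref{lem_negligible}, for every $A\in(0,A_*)$,
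\begin{equation}\label{lower}
\begin{split}
Q[u]\geq{}&A\big(T[y_+]+T[y_-]\big)-2M\re W[y_+,y_-]\\
&+c\big(\|z_+\|^2+\|z_-\|^2+\|u_0\|_\E^2\big)-\mathcal K[u],
\end{split}
\end{equation}
where $\mathcal K$ is negligible. In each of the following cases this gives $Q[u]\geq c\|u\|_*^2-\mathcal K'[u]$ with $\mathcal K'$ negligible.
\begin{itemize}
\item If $\beta>2$, the term with $W$ is itself negligible.
\item If $\beta=2$, then $|W[y_+,y_-]|\leq C(T[y_+]+T[y_-])$ by \eqref{mellin} and \eqref{hardy}, and $A$ may be taken arbitrarily large.
\item If $\beta<2$ and $\theta>\theta_\alpha$, then $|G|\leq G(0)<F(0)\leq F$. We use \eqref{symbols} and take $A$ close to $M$.
\end{itemize}
In these cases $Q\geq0$ on a subspace of finite codimension. By the min-max principle and Theorem~\ref{thm_ess}, the discrete spectrum is finite.

\textit{Step 2: Upper bound in \eqref{efimov}.} Let $\beta<2$, fix $\delta\in(0,\frac12)$, and take $A=(1-\delta)M$ in \eqref{lower}. On a subspace of finite codimension,
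\begin{equation*}
Q[u]\geq(1-2\delta)M\big(T[y_+]+T[y_-]\big)-2M\re W[y_+,y_-].
\end{equation*}
Also $\|u\|^2\geq\|y_+\|^2+\|y_-\|^2$. Put $Y^\pm=(Y_+\pm Y_-)/\sqrt2$ and $\ell=\beta^{-1}\log(M/\varepsilon)$. By \eqref{mellin} and \eqref{symbols}, on this subspace
\begin{equation*}
Q[u]+\varepsilon\|u\|^2\geq M\sum_\pm\Big(\int\big((1-2\delta)F\mp G\big)|\widehat{Y^\pm}|^2d\xi+\int e^{\beta(x-\ell)}|Y^\pm|^2dx\Big).
\end{equation*}
The functions $Y^\pm$ are supported in $[0,\infty)$, and the codimension does not depend on $\varepsilon$. The functions $F$ and $G$ are even and real analytic, with polynomially bounded derivatives. Moreover, $G$ is bounded, $F>0$, and $F(\xi)\to\infty$ as $|\xi|\to\infty$. So Lemma~\ref{lem_count} applies and gives
\begin{equation*}
\limsup_{\varepsilon\searrow0}\frac{N(\varepsilon)}{\ell}\leq\frac1{2\pi}\big|\{(1-2\delta)F\leq|G|\}\big| .
\end{equation*}

\textit{Step 3: Lower bound in \eqref{efimov}.} Let $Y_\pm\in C_0^\infty(x_0,\infty)$ with $x_0>1$. Put $u=y_\pm\otimes\chi$ on $\Pi_\pm$ and $u=0$ elsewhere. By \eqref{rep_J}, \eqref{upper_end}, \eqref{kernel_error}, and \eqref{mellin},
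\begin{equation*}
Q[u]\leq M\big(T[y_+]+T[y_-]-2\re W[y_+,y_-]\big)+Ce^{-x_0}\|Y_+\|\|Y_-\| .
\end{equation*}
If $x_0$ is large enough in terms of $\delta$, it follows that
\begin{equation*}
Q[u]+\varepsilon\|u\|^2\leq M\sum_\pm\Big(\int(F\mp G+\delta)|\widehat{Y^\pm}|^2d\xi+\int e^{\beta(x-\ell)}|Y^\pm|^2dx\Big).
\end{equation*}
Lemma~\ref{lem_count} now gives $\liminf_{\varepsilon\searrow0}N(\varepsilon)/\ell\geq\frac1{2\pi}|\{F+\delta<|G|\}|$.

By analyticity the set $\{F=|G|\}$ is finite. Letting $\delta\to0$ in both bounds, we obtain \eqref{efimov}. Since $F\geq F(0)$ and $|G|\leq G(0)$, the limit is positive exactly when $G(0)>F(0)$, that is, when $\theta<\theta_\alpha$. In that case there are infinitely many eigenvalues.
\end{proof}

\appendix
\section{A counting lemma}\label{appendix}

We use the theorem of Kac, Murdock, and Szeg\H{o} \cite{KMS53} in the following form. Let $q$ be a real even Schwartz function and $\delta>0$. Let $n_\delta(\ell)$ be the number of eigenvalues larger than $\delta$ of the Fourier multiplier $q$ compressed to an interval of length $\ell$. Then
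\begin{equation}\label{kms}
\frac{|\{q>\delta\}|}{2\pi}\leq\liminf_{\ell\to\infty}\frac{n_\delta(\ell)}\ell\leq\limsup_{\ell\to\infty}\frac{n_\delta(\ell)}\ell\leq\frac{|\{q\geq\delta\}|}{2\pi}.
\end{equation}

\begin{lem}\label{lem_count}
Let $p$ be real, even, and smooth, with polynomially bounded derivatives and $p(\xi)\to\infty$ as $|\xi|\to\infty$. Let $\beta>0$ and
\begin{equation*}
\mathfrak q_\ell[Y]=\int_\R p|\widehat Y|^2d\xi+\int_\R e^{\beta(x-\ell)}|Y|^2dx .
\end{equation*}
Let $\mathcal Y\subset L^2(0,\infty)$ be a linear space on which these integrals converge and which contains $C_0^\infty(x_0,\infty)$ for some $x_0\geq0$. Let $\mathcal N(\ell)$ be the maximal dimension of a subspace of $\mathcal Y$ on which $\mathfrak q_\ell$ is negative definite. Then
\begin{equation*}
\frac{|\{p<0\}|}{2\pi}\leq\liminf_{\ell\to\infty}\frac{\mathcal N(\ell)}\ell\leq\limsup_{\ell\to\infty}\frac{\mathcal N(\ell)}\ell\leq\frac{|\{p\leq0\}|}{2\pi}.
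\end{equation*}
\end{lem}

\begin{proof}
Fix $\delta>0$. For the upper bound choose an even $q\in C_0^\infty(\R)$, supported in $\{p\leq2\delta\}$, with $q\geq0$ and $p\geq\delta-q$. Choose $\ell_0$ with $e^{\beta\ell_0}\geq2\max q$. Split $Y=Y_1+Y_2$, where $Y_1$ is the restriction of $Y$ to $(0,\ell+\ell_0)$. Since $|\widehat Y|^2\leq2|\widehat Y_1|^2+2|\widehat Y_2|^2$,
\begin{equation*}
\mathfrak q_\ell[Y]\geq\delta\|Y_1\|^2-2\int q|\widehat Y_1|^2d\xi .
\end{equation*}
Hence $\mathcal N(\ell)\leq n_{\delta/2}(\ell+\ell_0)$, and \eqref{kms} bounds the upper limit by $|\{p\leq2\delta\}|/2\pi$. Let $\delta\to0$.

For the lower bound take a real $\varrho\in C_0^\infty(0,1)$, $\varrho\neq0$, and put $q=-(p+\delta)|\widehat\varrho|^2$. Choose $\ell_0$ with $e^{\beta(1-\ell_0)}\leq\delta$. For $V\in L^2(x_0,\ell-\ell_0)$ we have $\varrho*V\in C_0^\infty(x_0,\infty)$ and
\begin{equation*}
\mathfrak q_\ell[\varrho*V]\leq-2\pi\int q|\widehat V|^2d\xi .
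\end{equation*}
Hence $\mathcal N(\ell)\geq n_{\delta'}(\ell-\ell_0-x_0)$ for every $\delta'>0$. Apply \eqref{kms} and let $\delta'\to0$. The zeros of $\widehat\varrho$ are isolated, so the lower limit is at least $|\{p<-\delta\}|/2\pi$. Let $\delta\to0$.
\end{proof}

\end{document}
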